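\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ii{{\mathrm{i}}}
\def\dd{{\mathrm{d}}}
\def\Pr{{\mathrm{Prob}}}
\def\pf{\noindent\emph{Proof.} }
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Sharp Critical Pressure for the Localization of Bose-Einstein Condensation in a Network of Pores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that pressure localizes Bose-Einstein condensation and destroys superfluidity in a three-dimensional model of a Bose fluid in porous glass at zero temperature. Pores of volume $V_{\rm p}$ hold a liquid of compressibility $\chi$ and are joined by single-file throats of $\ell$ sites, along which hard-core atoms hop with amplitude $t$. For long throats and weak disorder the critical chemical potential is $2t\cosh[\ell^{-1}\ln(t\chi V_{\rm p})]$, with matching upper and lower bounds. Below the corresponding pressure the condensate extends over the whole system and is superfluid. Above it the condensate shrinks to one pore and the superfluid density vanishes.
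\end{abstract}

\maketitle

\section{Introduction}

Liquid $^4$He in a glass with pores of 25\,\AA\ loses its superfluidity near 3.4\,MPa even at the lowest temperatures \cite{Y04}, and its heat capacity indicates that condensates survive inside the pores \cite{Y08}. Kobayashi and Tsubota attributed this to localization of Bose-Einstein condensation (BEC) \cite{KT}. They assumed a condensate of finite size and minimized a perturbative energy over that size, finding a critical pressure of 4.2\,MPa for these pores and 9\,MPa for pores of 70\,\AA. The error of their approximation is not controlled. Later work treats the pores as coupled condensates \cite{Eggel,Tani}, within the theory of disordered bosons \cite{Fisher}. It accounts for the critical exponents but takes the critical pressure from experiment.

Rigorous results include localization in arrays of rotors with prescribed couplings \cite{KP}, absence of superfluidity in one dimension \cite{SW}, a transition driven by a staggered potential at half filling \cite{ALSSY}, results on the Kac-Luttinger model \cite{BKPS}, and BEC in the homogeneous dilute gas \cite{OAI}. We know of none that gives a localization transition under increasing pressure.

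In this work we prove that such a transition occurs, and we locate it from both sides as a function of the pore size. Pressure fills the narrow throats between the pores, and atoms must then tunnel through the filled throats. The bounds are uniform in the size of the system. We assume neither a localized state nor an effective coupling between pores.

\section{The model of Bose fluid in a network of pores}

The pores $a$ form a periodic cubic lattice of side $L\ge20$, with distance $|a-b|$ in the maximum norm. As in Ref.~\cite{Eggel}, each pore holds a condensate whose charging energy $1/M$ is fixed by $M=\chi V_{\rm p}$, where $\chi=\partial\rho/\partial\mu$. It is a rotor with excess particle number $n_a\in\mathbb Z$, and the unitary $\psi_a$ lowers $n_a$ by one. Each pair of neighboring pores is joined by a throat $e$, a chain of $\ell$ sites with hard-core boson operators $\psi_{e,i}$ \cite{MM}. The grand canonical Hamiltonian is
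\begin{equation}
H=\sum_a h_a(n_a)-\sum_e\Big[\nu_e\sum_{i=1}^{\ell}n_{e,i}+t\sum_{i=0}^{\ell}\big(\psi_{e,i}^\dagger\psi_{e,i+1}+{\rm h.c.}\big)\Big],\qquad h_a(n)=\frac{(n-M\nu_a)^2}{2M}.
\end{equation}
Here $(e,0)$ and $(e,\ell+1)$ are the two pores joined by $e$. We call the two end bonds its mouths. The local chemical potentials $\nu_a,\nu_e$ are independent and uniform in $[\mu-w,\mu+w]$. The pressure is that of the reservoir which fixes $\mu$, and it increases with $\mu$. We set $t=1$ and assume $M\ge1$ and $0<w\le1$.

The ground state is almost surely unique (Lemma~\ref{gap}). Our criterion for localization uses its density matrix and the number of pores over which the condensate extends,
\begin{equation}
\gamma(a,b)=\langle\psi_a^\dagger\psi_b\rangle,\qquad V_{\rm g}=1+\sum_{b\ne a}\overline{\gamma(a,b)},
\end{equation}
where the bar is the disorder average. The superfluid density is proportional to the stiffness \cite{PC}
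\begin{equation}
\Upsilon=\frac1L\frac{\dd^2E_0}{\dd\phi^2}\Big|_{\phi=0}=\lim_{\beta\to\infty}\frac{\langle\mathcal W^2\rangle}{\beta L}.
\end{equation}
Here $E_0$ is the ground energy under a total phase twist $\phi$ along the first axis, and $\mathcal W$ is the winding number of the world lines along that axis.

Define $\kappa(\nu)\ge0$ by $\cosh\kappa=\max(1,|\nu|/2)$. Let $J_-$ and $J_+$ be the minimum and maximum of $e^{-\kappa(\nu)\ell}$ over $|\nu-\mu|\le w$. We fix any $\mu_0$ and take $|\mu|\le\mu_0$. The letter $C$ denotes positive constants depending only on $\mu_0$.

\begin{theorem}\label{main}
There are $\ell_0$ and $\eta_0\in(0,1)$, depending only on $\mu_0$, with the following properties.

{\rm(a)} Suppose $\ell\ge\ell_0$ and $MJ_-\ge\ell^{12}$. Then almost surely, for all $L,a,b$,
\begin{equation}
\gamma(a,b)\ge1-C\sqrt{\ell^7/(MJ_-)},\qquad \Upsilon\ge J_-/(C\ell^7).
\end{equation}

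{\rm(b)} Suppose $\eta:=(M+\ell)J_+/w\le\eta_0$. Then for all $L$ and $a\neq b$,
\begin{equation}
\Pr\big[\gamma(a,b)>e^{-|a-b|}\big]\le|a-b|^{-24},\qquad V_{\rm g}\le1+C\sqrt\eta .
\end{equation}
Moreover $\Upsilon\le e^{-L/5}$ with probability $1-O(L^{-21})$ as $L\to\infty$.
\end{theorem}

The two conditions nearly meet. Put $\alpha=\ell^{-1}\ln M$, and let $\ell$ be large, $M\ge\ell^{12}$ and $w\ge\ell^{-2}$. Substitution shows that the fluid is
\begin{equation}\label{window}
\begin{aligned}
&\text{condensed and superfluid if}& |\mu|+w&\le2\cosh(\alpha-12\ell^{-1}\ln\ell),\\
&\text{localized and not superfluid if}& |\mu|-w&\ge2\cosh(\alpha+3\ell^{-1}\ln\ell).
\end{aligned}
\end{equation}
For $\alpha$ in a bounded range, $V_{\rm g}$ therefore falls from nearly $L^3$ to nearly $1$ at
\begin{equation}\label{muc}
\mu_{\rm c}=2\cosh\alpha+O(w+\ell^{-1}\ln\ell).
\end{equation}
We prove (b) in Sec.~\ref{loc} and (a) in Sec.~\ref{sup}, and convert Eq.~(\ref{muc}) to a pressure in Sec.~\ref{press}.

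Both proofs use a simple energy bound. For any set $S$ of pores,
\begin{equation}\label{energy}
H-E_0\ge\sum_{a\in S}h_a-13|S|.
\end{equation}
Indeed, each of the $6|S|$ mouth terms at $S$ has norm one. If $E'$ is the ground energy with these pores and mouths deleted, then $H\ge\sum_Sh_a+E'-6|S|$ and $E_0\le|S|/(8M)+E'+6|S|$.

\section{Localization above the critical pressure}\label{loc}

\subsection{Correlation inequalities}

A site means a pore or a throat site. For a set $A$ of sites, keep only the terms of $H$ inside $A$, and define at inverse temperature $\beta$
\[
\Gamma_A(x,y;\tau)=\langle{\rm T}\,\psi_y(\tau)\psi_x^\dagger(0)\rangle_A,\qquad G_A(x,y)=\int_0^\beta\Gamma_A(x,y;\tau)\,\dd\tau .
\]
These functions are symmetric in $x,y$. Positivity of the matrix elements and H\"older's inequality for traces give $0\le\Gamma_A\le1$.

The first inequality below is of Simon-Lieb type \cite{SL}. Such an inequality for the quantum XY model appears in Ref.~\cite{Geo}. We prove the form that we need.

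\begin{lemma}
Let $x\in A\subset B$ and $y\in B\setminus A$. Then
\begin{equation}\label{SL}
\Gamma_B(x,y;\tau)\le\sum_{uv}\int_0^\beta\Gamma_A(x,u;\tau')\,\Gamma_B(v,y;\tau-\tau')\,\dd\tau',
\end{equation}
where the sum is over bonds with $u\in A$, $v\in B\setminus A$. For four distinct sites, the truncated correlation satisfies
\begin{equation}\label{cov}
\big|\langle(\psi_x^\dagger\psi_y)(\tau)\,;(\psi_{x'}^\dagger\psi_{y'})(0)\rangle_B\big|\le\Gamma_B(x',y;\tau).
\end{equation}
\end{lemma}

\pf First consider only hard-core sites, with arbitrary potentials and symmetric hoppings $t_{uv}\ge0$, and include $t_{uv}$ in Eq.~(\ref{SL}). Apply the Trotter formula with diagonal factors and factors $1+t_{uv}\psi_v^\dagger\psi_u\dd\tau$. The trace becomes a weighted sum over families of vertex-disjoint cycles in a directed space-time graph.

Split each vertex into an entrance and an exit, joined by an edge of weight one that represents an empty vertex. Families of cycles are then perfect matchings of a bipartite graph. Inserting $\psi^\dagger$ deletes an entrance, and inserting $\psi$ deletes an exit. Write $Z(D)$ for the weight of all perfect matchings after deleting $D$.

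Superpose a matching over $B$, with the entrance $x$ and the exit $y$ deleted, on a matching over $A$ with nothing deleted. The alternating path from $x$ cannot end over $A$, so it leaves $A$ by an edge $uv$ of the first matching. Erase this edge and exchange the two matchings along the path from $x$ to $u$. Given $uv$, this operation is injective, because the same path can be traced again. Hence
\[
Z_B(x,y)Z_A(\emptyset)\le\sum t_{uv}\,\dd\tau\,Z_A(x,u)Z_B(v,y),
\]
which gives Eq.~(\ref{SL}) as $\dd\tau\to0$.

For two matchings over $B$, exchange along the whole path from $x$, which ends at another deleted vertex. Since $Z(D)=0$ unless $D$ has equally many entrances and exits, we get
\begin{align*}
Z(x,y,x',y')Z(\emptyset)&\le Z(x,y)Z(x',y')+Z(x,y')Z(x',y),\\
Z(x,y)Z(x',y')&\le Z(x,y,x',y')Z(\emptyset)+Z(x,y')Z(x',y).
\end{align*}
The truncated correlation is thus bounded by a product of two $\Gamma$'s. Bounding one by $1$ gives Eq.~(\ref{cov}).

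A rotor is a limit of such systems. Replace a pore by $2s$ hard-core sites, $s\in\mathbb N$, with total spin $\mathbf S$. Put $\psi_a=S^-/s$, and take the Hamiltonian $h_a(S^z)+[s(s+1)-\mathbf S^2]/2M$. This equals $-S^+S^-/2M$ plus an affine function of $S^z$, so it has the allowed form. Total spin $s-j$ has multiplicity at most $(2s)^j$ and extra energy at least $js/2M$. At fixed $\beta$ only $j=0$ survives as $s\to\infty$, and there the matrix elements of $S^-/s$ tend to one. Sum the inequalities, in their product form, over the sites of each pore. They pass to the limit by dominated convergence in the Dyson series. \qed

\subsection{Resonances and tunneling}

For a cube $S$ of pores, or the whole torus, let $G_S$ refer to these pores together with all throats touching them. We now take $\beta\to\infty$.

\begin{lemma}\label{gap}
The ground state of this system is almost surely unique, and for $X>0$,
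\begin{equation}\label{weg}
\Pr\big[J_+\max G_S>X\big]\le C\eta|S|^2/X .
\end{equation}
\end{lemma}

\pf We follow the idea of Wegner's estimate \cite{Wegner}. The lowest level $E(N)$ at total number $N$ is simple by the Perron-Frobenius theorem. There are $k\le7|S|$ random variables $\nu$. Raising all of them by $y$ lowers $E(N+1)-E(N)$ by $y$. Their cube of values is covered, with unit Jacobian, by diagonal lines starting from its $k$ lower faces. Therefore
\[
\Pr\big[|E(N+1)-E(N)|<\delta\big]\le k\delta/w .
\]
In the same way, any two different $E(N)$ coincide with probability zero.

Equation (\ref{energy}) also holds for this system and gives $\sum_S\langle h_a\rangle\le13|S|$. So the number $N_0$ in the ground state lies within $C(M+\ell)|S|$ of $M\mu|S|$. By a union bound, $\Delta=\min_\pm E(N_0\pm1)-E(N_0)$ is below $\delta$ with probability at most $C(M+\ell)|S|^2\delta/w$. Finally,
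\[
G_S(x,y)=\langle\psi_y(H-E_0)^{-1}\psi_x^\dagger\rangle+\langle\psi_x^\dagger(H-E_0)^{-1}\psi_y\rangle\le2/\Delta .
\]
This proves Eq.~(\ref{weg}). \qed

Assume $\eta<1$, so that all $|\nu_e|>2$. For a pore $a\in S$ put $g_i=G_S(a,(e,i))$. An isolated throat site has $G=1/|\nu_e|$, so Eq.~(\ref{SL}) with $A$ equal to that site gives
\begin{equation}\label{sub}
|\nu_e|\,g_i\le g_{i-1}+g_{i+1}.
\end{equation}
If $e$ leads out of $S$, then $g_{\ell+1}=0$. Comparison with $g_0e^{-\kappa(\nu_e)i}$ by the maximum principle gives $g_\ell\le J_+g_0$.

Let $Q(a,r)=\{b:|b-a|<r\}$ and
\[
\varphi_r(a)=J_+\sum_{bb'}G_{Q(a,r)}(a,b),
\]
summed over neighboring pores $b\in Q(a,r)$, $b'\notin Q(a,r)$. Combining $g_\ell\le J_+g_0$ with Eq.~(\ref{SL}), we obtain for $Q(a,r+1)\subset S$ and $|b-a|\ge r$
\begin{equation}\label{step}
G_S(a,b)\le J_+\sum_{cc'}G_{Q(a,r)}(a,c)\,G_S(c',b),\qquad \gamma(a,b)\le\varphi_r(a),
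\end{equation}
where $cc'$ runs over the same boundary pairs.

\subsection{Induction on the length scale}

We use the multiscale scheme of Refs.~\cite{vDK,KP}. It is carried out on $\mathbb Z^3$. For $r\le L/2$, $\varphi_r$ has the same distribution on the torus.

\begin{lemma}\label{msa}
Let $m_r=1+r^{-1/4}$. If $\eta_0$ is small enough, then $\Pr[\varphi_r(a)>e^{-m_rr}]\le r^{-24}$ for all $r\ge1$.
\end{lemma}

\pf For $r$ up to any fixed $r_0$, this follows from Eq.~(\ref{weg}) by taking $\eta_0$ small. Let $R>r_0$ and $r=\lceil R^{2/3}\rceil$, and assume the claim for $r$. Call $a\in Q(0,R)$ bad if $\varphi_r(a)>e^{-m_rr}$, and good otherwise.

For pores at distance at least $2r$ these events are independent. Two such bad pores therefore exist with probability at most $(2R)^6r^{-48}\le64R^{-26}$. By Eq.~(\ref{weg}), $J_+\max G_S\le R^{36}$ holds for $S=Q(0,R)$ and for all $S=Q(a,2r)$ with $a\in Q(0,R)$, except with probability $CR^{-27}$. For large $r_0$ the two exceptions have total probability below $R^{-24}$. We exclude them.

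Let $u(a)=J_+\sum_{bb'}G_{Q(0,R)}(a,b)$, summed over the boundary pairs of $Q(0,R)$. Then $u(0)=\varphi_R(0)$, and both $u$ and $\varphi_{2r}$ are at most $R^{39}$. Iterate Eq.~(\ref{step}) from $a=0$ as long as $|a|<R-3r$.
\begin{itemize}
\item At a good pore, $u(a)\le e^{-m_rr}u(a')$ for some $a'$ at distance $r$.
\item At a bad pore, use radius $2r$, which leads to a good pore, and then radius $r$. This double step gives a factor at most $R^{39}e^{-r}\le1/2$.
\end{itemize}
If the iteration never stops, then $u(0)=0$. Otherwise, the displacement from the start of the first double step to the end of the last is at most $5r$. So there are at least $(R-8r)/r$ single steps, and
\[
\varphi_R(0)\le R^{39}e^{-m_r(R-8r)}\le e^{-m_RR}.
\]
The last inequality holds for large $r_0$ because $m_r-m_R\sim R^{-1/6}$ while $r/R\sim R^{-1/3}$. \qed

\noindent\emph{Proof of Theorem~\ref{main}(b).} Equation (\ref{step}) and Lemma~\ref{msa} with $r=|a-b|$ give the bound on $\gamma$, and hence $\overline{\gamma(a,b)}\le C|a-b|^{-24}$. Equation (\ref{weg}) also gives $\overline{\gamma(a,b)}\le\overline{\min(1,\varphi_1)}\le C\eta^{2/3}$. Interpolating, $\overline{\gamma(a,b)}\le C\eta^{1/2}|a-b|^{-6}$, which bounds $V_{\rm g}$.

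The winding number equals the net number of jumps through any plane of $L^2$ mouths. Write $\langle\mathcal W^2\rangle$ as the covariance of these numbers for two planes a distance $\lfloor L/2\rfloor$ apart, and apply Eq.~(\ref{cov}). By Eq.~(\ref{sub}), a throat site in an argument of $G$ can be replaced by one of its two pores without decreasing $G$. Equation (\ref{step}) then gives
\[
\Upsilon\le4L^3\max_a\varphi_{\lfloor L/4\rfloor}(a)\,\max G_{\rm torus}.
\]
By Lemmas~\ref{gap} and \ref{msa}, this is at most $4L^{30}e^{-\lfloor L/4\rfloor}$ with probability $1-O(L^{-21})$. \qed

Part (b) does not require rotors. Each pore may instead be any connected cluster of at most $M$ hard-core sites with chemical potential $\nu_a$, with each mouth attached to one site. The proof is the same if $G_S(a,b)$ and $\gamma(a,b)$ denote maxima over the sites of the two pores, since now $0\le N_0\le(M+6\ell)|S|$.

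\section{Superfluidity below the critical pressure}\label{sup}

We carry one extra atom along a random route and bound the second moment of the resulting change of measure. The use of rarely meeting random paths comes from Refs.~\cite{BPP,GS}, and Ref.~\cite{OAI} applied it to the dilute Bose gas. The new task is to pass an atom through a throat at the optimal exponential cost $e^{\kappa\ell}$, whatever the state of the throat. Throughout, $\ell$ is large and $MJ_-\ge\ell^{12}$.

\subsection{Passing one atom through a throat}

A slot is an imaginary time interval of length $\tau_0=\ell^6$ in one throat. A history in a slot is a sequence of allowed jumps, including free entries and exits at both mouths. Its weight is $\exp(\nu\int\sum_in_i\,\dd\tau)$ times Lebesgue measure on the jump times, where $\nu=\nu_e$.

Fix the initial and final configurations $\mathbf n,\mathbf n'$. Let $q_i(\tau)$ be the net number of jumps from $i$ to $i+1$ up to time $\tau$, and call $q=q_0(\tau_0)$ the flux. Let $z(q)>0$ be the total weight at flux $q$, and $P_q$ the corresponding normalized law.

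\begin{lemma}\label{throat}
The laws $P_q$ and $P_{q+1}$ have a coupling in which $q_i(\tau)\le q_i'(\tau)\le q_i(\tau)+1$ for all $i,\tau$. There is $q_*=\ell^3/C$ such that, for all $\mathbf n,\mathbf n',q$,
\begin{equation}\label{ratio}
z(q)/z(q\pm1)\le C\ell\,e^{\kappa(\nu)\ell}\,e^{|q|/q_*}.
\end{equation}
\end{lemma}

\pf \emph{Step 1: coupling and log-concavity.} Discretize time and regard $q_i(\tau)$ as a height function. Temporal increments $-1,0,1$ have weights $\dd\tau,1,\dd\tau$. The occupations $n_i(\tau)=n_i(0)+q_{i-1}(\tau)-q_i(\tau)$ must lie in $\{0,1\}$ and have weight $e^{\nu n_i\dd\tau}$. Every factor is a log-concave function of a height difference. So the weight $F$ is invariant under constant shifts and obeys $F(g\vee g')F(g\wedge g')\ge F(g)F(g')$.

The four functions theorem \cite{AD} concerns nonnegative functions on a finite distributive lattice. It states that $f_1(g)f_2(g')\le f_3(g\vee g')f_4(g\wedge g')$ for all $g,g'$ implies $\sum f_1\sum f_2\le\sum f_3\sum f_4$. Label boundary data by the common initial height and the final value of $q_0$. Restricting $F$ to the data $(0,q+1)$, $(1,q)$, $(1,q+1)$, $(0,q)$ gives
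\begin{equation}\label{lc}
z(q+1)z(q-1)\le z(q)^2 .
\end{equation}
Including the indicator of an increasing event in $f_1$ and $f_3$ shows likewise that raising any prescribed heights raises the conditional law of the others stochastically.

Now sample $g$ from $P_q$ and $g'$ from $P_{q+1}$ one height at a time, using the same uniform variable in the two conditional quantile functions. The boundary data satisfy $g\le g'\le g+1$. By the stochastic ordering and shift invariance, each step preserves this relation. Both laws converge weakly as $\dd\tau\to0$. Any limit point of the couplings has the required property, and Eq.~(\ref{lc}) persists.

\emph{Step 2: the generating function.} We have $\mathcal Z(\lambda):=\sum_qz(q)\lambda^q=\langle\mathbf n'|e^{\tau_0K(\lambda)}|\mathbf n\rangle$, where
\[
K(\lambda)=\sum_{i=1}^{\ell-1}(\psi_i^\dagger\psi_{i+1}+{\rm h.c.})+\nu\sum_{i=1}^\ell n_i+(\lambda\psi_1^\dagger+\lambda^{-1}\psi_1)+(\psi_\ell^\dagger+\psi_\ell).
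\]
Let $\Lambda(\lambda)$ be its Perron eigenvalue for $\lambda>0$. Following Ref.~\cite{BW}, multiply each of the last two brackets by $\sigma^x$ of an auxiliary spin at that end. The enlarged operator has four blocks, namely $K(\lambda)$ with either sign in front of each bracket. Their off-diagonal entries have the same moduli, so the largest real part of an eigenvalue is still $\Lambda(\lambda)$.

After a Jordan-Wigner transformation to fermions $d_i$, the two boundary terms are $\xi(\lambda d_1^\dagger+\lambda^{-1}d_1)$ and $(d_\ell^\dagger-d_\ell)\xi'$, where $\xi=d_0^\dagger-d_0$ and $\xi'=d_{\ell+1}^\dagger+d_{\ell+1}$. The commutator with the enlarged operator acts as a periodic tridiagonal matrix $\mathcal A$ on the ring
\[
\xi,\ d_1^\dagger,\dots,d_\ell^\dagger,\ \xi',\ d_\ell,\dots,d_1 .
\]
Along the $d^\dagger$ chain the diagonal entries are $\nu$ and the neighboring entries are $1$. Along the $d$ chain they are $-\nu$ and $-1$. The other nonzero entries are
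\[
\xi\mapsto2\lambda d_1^\dagger+2\lambda^{-1}d_1,\quad \xi'\mapsto2d_\ell^\dagger-2d_\ell,\quad
d_1^\dagger\mapsto\lambda^{-1}\xi,\quad d_1\mapsto\lambda\xi,\quad d_\ell^\dagger\mapsto\xi',\quad d_\ell\mapsto-\xi'.
\]
Let $\pm\zeta_1,\dots,\pm\zeta_{\ell+1}$ be the eigenvalues of $\mathcal A$. The quadratic fermion operator has spectrum $\nu\ell/2+\frac12\sum_j\pm\zeta_j$, so $\Lambda=\nu\ell/2+\frac12\sum_j|{\rm Re}\,\zeta_j|$.

Put $D_\lambda(\omega)=\prod_j(\omega^2+\zeta_j^2)=(-1)^{\ell+1}\det(\ii\omega-\mathcal A)$. In the expansion of the determinant, only the two cycles around the whole ring depend on $\lambda$. They contribute $4\lambda^2$ and $4\lambda^{-2}$, so $D_\lambda=D_1+4(\lambda-\lambda^{-1})^2$. For $\lambda=1$ the $\zeta_j$ are real, so $D_1(\omega)>0$ for $\omega>0$. Using $\pi|{\rm Re}\,\zeta|=\int_0^\infty\ln|1+\zeta^2/\omega^2|\,\dd\omega$, we find
\begin{equation}\label{exact}
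\Lambda(\lambda)-\Lambda(1)=\frac1{2\pi}\int_0^\infty\ln\Big[1+\frac{4(\lambda-\lambda^{-1})^2}{D_1(\omega)}\Big]\dd\omega .
\end{equation}

To bound $D_1$, expand along $\xi$ and $\xi'$. The remaining chain determinants are Chebyshev polynomials $U_j(v/2)$ with $j\le\ell$ and $v=\ii\omega\mp\nu$. They obey $|U_j|\le(j+1)e^{j\kappa'}$, where
\[
\cosh\kappa'=\tfrac14(|v-2|+|v+2|)\le\cosh\kappa+\omega/2\le\cosh(\kappa+\sqrt\omega).
\]
Hence
\[
D_1(\omega)\le(\omega+4)^2(\ell+1)^2e^{2\ell(\kappa+\sqrt\omega)}+8\le\lambda_0^2e^{4\ell\sqrt\omega},\qquad\lambda_0=C\ell e^{\kappa\ell}\ge2 .
\]
For $\lambda=\lambda_0e^y$ with $y\ge1$, Eq.~(\ref{exact}) gives
\begin{equation}\label{gain}
\Lambda(\lambda)-\Lambda(1)\ge\frac1{2\pi}\int_0^\infty\max(0,2y-4\ell\sqrt\omega)\,\dd\omega=\frac{y^3}{12\pi\ell^2}.
\end{equation}

\emph{Step 3: the ratio.} Some entry of the nonnegative matrix $e^{(\tau_0-2)K(\lambda)}$ is at least $2^{-\ell}e^{(\tau_0-2)\Lambda(\lambda)}$. Any configuration can be changed into any other by at most $\ell(\ell+1)$ jumps to the right. Doing so in unit time has weight at least $e^{-C\ell^3}$ when $\lambda\ge1$. Thus $\mathcal Z(\lambda)\ge e^{(\tau_0-2)\Lambda(\lambda)-C\ell^3}$. Since $K(1)$ is symmetric, $\mathcal Z(1)\le e^{\tau_0\Lambda(1)}$, and $|\Lambda(1)|\le C\ell$. With Eq.~(\ref{gain}), for large $\ell$,
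\[
\mathcal Z(\lambda)/\mathcal Z(1)\ge2\exp(\ell^4y^3/40).
\]
Suppose that $z(q+1)<z(q)/2\lambda$. By Eq.~(\ref{lc}), $z(q+j)\le z(q)(2\lambda)^{-j}$ for $j\ge1$, so $\mathcal Z(\lambda)\le2\lambda^q\mathcal Z(1)$. Because $\ln\lambda\le C\ell y$, this forces $q>q_*y^2$ for a suitable $q_*=\ell^3/C$. That is impossible for $y=1+|q|/q_*$, which proves Eq.~(\ref{ratio}) with the upper sign. Time reversal exchanges $\mathbf n$ with $\mathbf n'$ and $q$ with $-q$, and gives the lower sign. \qed

\subsection{A bound on traces}

The Dyson series writes $Z={\rm Tr}\,e^{-\beta H}$ as the total mass of a positive measure $W$ on periodic histories. Its weight is the product of the throat weights and $\exp[-\sum_a\int h_a(n_a)\dd\tau]$, where $n_a$ changes when an atom passes a mouth. A source is an inserted $\psi_a$ or $\psi_a^\dagger$, that is, a prescribed extra jump of $n_a$. We take $\beta$ to be a multiple of $\tau_0$ and divide each throat's time axis into slots.

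\begin{lemma}\label{trace}
Mark $Y$ slots, with fluxes $q^{(1)},\dots,q^{(Y)}$. Let $S(\tau)$ be the set of pores adjacent to a slot marked at time $\tau$. For any fixed sources and all large $\beta$, the total mass of the histories, weighted by
\begin{equation}\label{tilt}
\exp\Big[\sum_j|q^{(j)}|/q_*+2\int\sum_{a\in S(\tau)}|h_a'(n_a)|\,\dd\tau\Big],
\end{equation}
is at most $C^YZ$. The threshold for $\beta$ does not depend on the marks or sources.
\end{lemma}

\pf We have $2|h_a'|\le(h_a+2)/\sqrt M$. Multiply Eq.~(\ref{energy}) by $M^{-1/2}\le1$ and use $H\ge E_0$. This gives
\[
H^S:=H-2\sum_{a\in S}|h_a'|\ge E_0-15|S|/\sqrt M .
\]
There are finitely many $S$, so ${\rm Tr}\,e^{-\beta H^S}\le Ze^{16\beta|S|/\sqrt M}$ for all of them once $\beta$ is large.

Next use $e^{|q|/q_*}\le e^{q/q_*}+e^{-q/q_*}$. Each term multiplies the two hopping operators at one mouth by $e^{\pm1/q_*}$ during one slot. The Hermitian part of this perturbation has norm at most $q_*^{-2}$. The sources are unitary. The Trotter formula and H\"older's inequality for traces therefore bound the mass by
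\[
2^YZ\exp\big[Y\tau_0(q_*^{-2}+32M^{-1/2})\big].
\]
Since $\tau_0=\ell^6$, $q_*=\ell^3/C$ and $M\ge\ell^{12}$, this is at most $C^YZ$. \qed

\subsection{Random routes}

Put
\[
\varepsilon=\sqrt{\ell^7/(MJ_-)}\le\ell^{-5/2},\qquad m=\lceil\ell/(\varepsilon J_-)\rceil,\qquad T=m\tau_0\le2\varepsilon M .
\]
Divide time into blocks of length $T$, taking $\beta/T$ to be a large integer, at least $L$.

For $a\ne b$, choose the axes so that $b-a=(k,y_2,y_3)$ with $k=|a-b|$. Let $\mathbf S_i$ be a random walk from $0$ with steps uniform in $\{-1,0,1\}^3$. For $0\le i\le k$ define
\[
\mathbf v_i=\mathbf v+(\lfloor iy_2/k\rfloor,\lfloor iy_3/k\rfloor,0)+\mathbf S_{\min(i,k-i)},\qquad\mathbf v=(a_2,a_3,0).
\]
The first two components give a pore in the plane $a_1+i$, and the third gives a time block.

At stage $i<k$ the route crosses to the next plane. It then moves along axis 2 and axis 3 to the pore given by $\mathbf v_{i+1}$. For each of these at most five throats, choose one of the $m$ slots in the block of $\mathbf v_i$, uniformly and independently. This defines a route $R$ from $a$ to $b$ that repeats no throat or pore. For a closed route take $k=L$ and $y_2=y_3=0$, with $\mathbf v$ uniform on the torus of periods $(L,L,\beta/T)$.

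Given a history, use the coupling of Lemma~\ref{throat} in each slot of $R$ to transfer one more atom in the direction of the route. For an open route, also add an atom at $a$ and remove one at $b$ at time $0$. The number $n_c$ in pore $c$ changes by $\delta_c(\tau)$, the extra number that has entered minus the extra number that has left. By the coupling, $|\delta_c|\le1$. By construction, $\delta_c$ is supported in at most two adjacent blocks.

Let $W_1$ be the measure with the two sources at $a$ and $b$ for open routes, and let $W_1=W$ for closed routes. The operation preserves total mass. It therefore maps $W$ to $f_RW_1$ with $\int f_R\,\dd W_1=Z$. Explicitly,
\begin{equation}\label{f}
f_R(\Omega)=\prod_{j\in R}p_j\ \mathbb E^*\exp\Big\{-\sum_c\int[h_c(n_c-\delta_c)-h_c(n_c)]\,\dd\tau\Big\}.
\end{equation}
Here $p_j=z(q)/z(q\pm1)$, where $q\pm1$ is the flux of the new history $\Omega$ in slot $j$. The average $\mathbb E^*$ is over the old slot histories, drawn from the same couplings conditionally on $\Omega$.

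\begin{lemma}\label{pair}
Let $R,R'$ share $Y$ slots. Let $X$ be the number of common pores at which their supporting blocks overlap. Then
\[
\int f_Rf_{R'}\,\dd W_1\le Z\,e^{2TX/M}(C\ell/J_-)^Y .
\]
\end{lemma}

\pf Insert Eq.~(\ref{f}) twice, with old histories $\Omega^1,\Omega^2$ and changes $\delta^1,\delta^2$. Since $h$ is quadratic,
\[
h(n-\delta^1)+h(n-\delta^2)-h(n)=h(n-\delta^1-\delta^2)-\delta^1\delta^2/M .
\]
The last term contributes a factor at most $e^{2TX/M}$.

In each shared slot, replace the transfer made by $R'$ with an instantaneous transfer between the two pores at the start of the slot. This changes $\delta^2$ into $\tilde\delta^2$. The two differ by at most $2$, and only at the pores and times of shared slots. With $\tilde n=n-\delta^1-\tilde\delta^2$, convexity gives there
\[
h(n-\delta^1-\delta^2)\ge h(\tilde n)-2|h'(\tilde n)| .
\]

Define throat histories $\tilde\Omega$ by taking $\Omega^1$ in the slots of $R$, $\Omega^2$ in the remaining slots of $R'$, and $\Omega$ elsewhere. These pieces fit together, since the couplings fix the configurations at the ends of each slot. The jumps of $\tilde n$ are those of $\tilde\Omega$ together with sources that depend only on $R,R'$. These are the reversed endpoint sources, if any, and the reversed instantaneous transfers. Given the throat histories, $n\mapsto\tilde n$ is a translation, so we may sum over $\tilde n$ instead of $n$.

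In a slot used by only one route, the factor $p_j$ converts the weight of the new history times the backward kernel into the weight of the old history times the forward kernel. In a shared slot we do this for $R$. The factor for $R'$ is left over, and by Eq.~(\ref{ratio}) it is at most $(C\ell/J_-)e^{|\tilde q|/q_*}$, where $\tilde q$ is the flux of $\tilde\Omega$.

After these bounds the integrand depends only on $\tilde\Omega$ and $\tilde n$, so all the probability kernels integrate to one. What remains is the mass of histories with fixed sources and the weight (\ref{tilt}), the shared slots being marked. Lemma~\ref{trace} completes the proof. \qed

\noindent\emph{Proof of Theorem~\ref{main}(a).} Let $f=\mathbb E_Rf_R$, and take two independent routes. Let $I$ count the $i\le k/2$ for which $\mathbf v-\mathbf v'+\mathbf S_i-\mathbf S_i'$ is within distance $10$ of the origin, modulo the periods.

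Then $X\le CI$, and at most $CI$ throats are used by both routes in the same block. Each of these gives a shared slot with probability $1/m$, independently. Averaging Lemma~\ref{pair} yields
\[
Z^{-1}\!\int f^2\dd W_1\le\mathbb E\Big[e^{2T/M}\Big(1+\frac{C\ell}{mJ_-}\Big)\Big]^{CI}\le\mathbb E\,e^{C\varepsilon I}.
\]

The three-dimensional walk $\mathbf S_i-\mathbf S_i'$ takes any given value with probability at most $C(1+i)^{-3/2}$. For $i\le L/2$ the same is true modulo the periods, since only boundedly many images can be reached. The expected number of encounters is thus at most $C$ from any starting point. By Markov's inequality and the strong Markov property, $\Pr[I>j\mid I\ge1]\le Ce^{-j/C}$. As $\varepsilon$ is small,
\begin{equation}\label{second}
Z^{-1}\!\int f^2\dd W_1\le1+C\varepsilon\,\Pr[I\ge1].
\end{equation}

For open routes, $W_1$ has mass $Z\langle\psi_a^\dagger\psi_b\rangle$ and $\int f\,\dd W_1=Z$. The Cauchy-Schwarz inequality gives $1\le(1+C\varepsilon)\langle\psi_a^\dagger\psi_b\rangle$. Letting $\beta\to\infty$ proves $\gamma(a,b)\ge1-C\varepsilon$.

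For closed routes, $\mathbf v-\mathbf v'$ is uniform, so $\Pr[I\ge1]\le\mathbb E I\le CT/(L\beta)$. In the Gibbs average, $\langle f\rangle=1$ and $\langle\mathcal W\rangle=0$. Every closed route raises $\mathcal W$ by one, so $\langle(f-1)\mathcal W\rangle=1$. By the Cauchy-Schwarz inequality and Eq.~(\ref{second}),
\[
\frac{\langle\mathcal W^2\rangle}{\beta L}\ge\frac1{C\varepsilon T}\ge\frac{J_-}{C\ell^7}.
\]
Letting $\beta\to\infty$ proves the bound on $\Upsilon$. \qed

\section{The critical pressure and the pore size}\label{press}

We restore $t$. Let the reservoir have number density $\rho_0+\chi\mu$, and pressure $P_0$ at $\mu=0$. Integrating $\dd P=\rho\,\dd\mu$ up to the value (\ref{muc}) gives
\begin{equation}
P_{\rm c}=P_0+2t\rho_0\cosh\alpha+2\chi t^2\cosh^2\alpha,\qquad\alpha=\frac{\ln(t\chi V_{\rm p})}{\ell},
\end{equation}
with an error controlled by Eq.~(\ref{window}). The transition occurs when the tunneling amplitude $te^{-\kappa\ell}$ through a filled throat falls to the charging energy $1/(\chi V_{\rm p})$ of a pore. Equation (\ref{window}) also gives a transition at $-\mu_{\rm c}$, where the throats empty.

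At fixed throat length, $P_{\rm c}$ grows with the pore volume. Suppose that the liquid in the pores freezes at a chemical potential $\mu_{\rm f}>2t$, which is an input to the model. Up to the same error, the localized phase appears before freezing precisely when
\[
\ln(t\chi V_{\rm p})<\ell\,{\rm arccosh}(\mu_{\rm f}/2t).
\]
This agrees qualitatively with the presence of the transition in 25\,\AA\ glass and its absence in Vycor \cite{Y04,KT}.

Our theorem concerns the network model, not the continuum Hamiltonian of Ref.~\cite{KT}. Part (a) needs long throats and large pores, so we claim no numerical value of $P_{\rm c}$ for a particular glass. The behavior inside the window left by Eq.~(\ref{window}), including the critical exponents, remains open.

\end{document}
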